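\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Effective stiffness of solids with touching voids]{Lower bounds for the effective stiffness of a solid with touching convex voids of arbitrary sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a porous solid the ligaments between neighboring voids may be arbitrarily thin, and it is then unclear whether any macroscopic stiffness remains. We prove lower bounds for the effective elasticity tensor of a solid in $\R^d$, $d\geq3$, containing a stationary packing of uniformly convex voids, which may touch and may have arbitrarily different sizes. The tensor is positive definite as soon as the mean number of voids per unit volume is finite and their diameters have a finite moment of order $d(d-1)/(d-2)$. This order cannot be lowered, and no condition on distances or correlations is needed. We also find the critical exponents when the sizes are bounded on one side, and deduce homogenization of the Lam\'e system. The proof replaces each void by a membrane stress on its boundary and, in dimension three, diverts this stress around the points of near contact.
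\end{abstract}

\maketitle

\section{Introduction and main results}

In foams, vesicular rocks and other porous solids, the load is carried by thin ligaments between voids. Neighboring voids may touch, and the interstices between large voids are often occupied by much smaller ones. On a large scale such a solid is described by an effective elasticity tensor, and the first question about this tensor is whether it is positive definite. The lower bounds of Reuss and of Hashin and Shtrikman give no information, because they vanish when one phase is empty.

Our purpose is to answer this question for uniformly convex voids in dimensions $d\geq3$, with no assumption on the distances between voids or on the ratios of their sizes. It turns out that the size distribution alone can guarantee positivity. In dimension three it is enough that the mean number of voids per unit volume be finite and that their volumes have finite variance. No lower moment of the volume is enough.

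Most earlier work concerns the scalar problem of a conductor with insulating holes, and proceeds by extending functions into the holes. For periodic holes we refer to Cioranescu and Saint Jean Paulin \cite{csp} and, for elasticity, to Oleinik, Shamaev and Yosifian \cite{osy}. Zhikov \cite{z86,z90} introduced extensions with a loss of integrability, which cover dense packings of equal balls and random balls with a moment condition on their separation; see Jikov, Kozlov and Oleinik \cite[Chapters 3 and 8]{jko}. Further extension theorems for random perforations are due to Guillen and Kim \cite{gk} and Heida \cite{h}. The homogenization limit can also be taken without extensions \cite{z93,zp}, but positivity of the effective matrix must then be assumed or proved separately; see the discussion in Heida, Jahnel and Vu \cite{hjv}. For related problems with stiff inclusions or small Dirichlet holes, see \cite{dg,gg,ghv}. The stress concentration between two nearly touching cavities is studied by Li and Zhang \cite{lz}.

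We now fix the setting. Let $\Lambda\geq1$. We call $K\subset\R^d$ a \emph{$\Lambda$-oval of size $r>0$} if $K=\{\Phi\leq0\}$ for some $\Phi\in C^4(\R^d)$ with
\begin{equation}\label{oval}
\min\Phi=-r^2,\quad \Lambda^{-1}I\leq\nabla^2\Phi\leq\Lambda I,\quad |\nabla^3\Phi|\leq\frac{\Lambda}{r},\quad|\nabla^4\Phi|\leq\frac{\Lambda}{r^2}.
\end{equation}
This class is invariant under similarities, and $r$ is comparable to $\diam K$. Every convex body with a $C^4$ boundary of positive curvature is a $\Lambda$-oval for some $\Lambda$, as one sees by smoothing the square of its gauge near the origin. A \emph{packing} is a locally finite family of $\Lambda$-ovals $K_i$, of sizes $r_i$, with disjoint interiors. The $K_i$ are the voids, and $F:=\R^d\setminus\bigcup_iK_i$ is the solid. Its elasticity tensor acts on symmetric matrices by
$$\C^0\xi=\lambda(\tr\xi)I+2\mu\xi,\qquad\mu>0,\quad d\lambda+2\mu>0,$$
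and $e(u)=\frac12(\nabla u+(\nabla u)^T)$ is the strain of a displacement $u$. A constant is called \emph{universal} if it depends only on $d,\Lambda,\lambda,\mu$. The letter $C$ stands for various universal constants.

Let the packing be random, stationary and ergodic, on a probability space with separable $L^2$. The effective tensor $\C^*$ is given by
\begin{equation}\label{cell}
(\C^*\xi,\xi):=\inf_{\varphi}\ \E\Big[\one_F\big(\C^0(\xi+e(\varphi)),\xi+e(\varphi)\big)\Big],
\end{equation}
where $\varphi$ runs over smooth stationary vector fields which, together with each of their derivatives, are bounded by deterministic constants. The gradients of these fields are dense among stationary, square integrable, curl-free fields of mean zero \cite[Chapter 7]{jko}, so \eqref{cell} is the usual cell formula. The effective conductivity is defined in the same way, by $a^*\zeta\cdot\zeta=\inf\E[\one_F|\zeta+\nabla\varphi|^2]$ over scalar $\varphi$.

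The most general result known to us that allows the voids to touch is due to Bonhomme, Duerinckx and Gloria, building on the work of Zhikov. For ovals it reads as follows.

\begin{thmA}[{Comparable neighbors, \cite[Section 1.3]{bdg}}]
Let $d\geq3$, and suppose that for some constant $A$,
\begin{equation}\label{comparable}
\dist(K_i,K_j)\leq r_i/A\quad\Longrightarrow\quad r_j\geq r_i/A.
\end{equation}
Then functions can be extended into the voids with the $L^p$ norm of the gradient controlled by its $L^2$ norm in $F$, for $1\leq p<2\frac{d+1}{d+3}$, and $a^*$ is positive definite.
\end{thmA}

Condition \eqref{comparable} forbids small voids next to large ones. To our knowledge it has remained open whether it can be dropped, and what must replace it, even for balls and for the scalar equation. To state our answer, let $x_i$ be the centroid of $K_i$ and put
$$M_p:=\E\sum_{x_i\in[0,1)^d}(\diam K_i)^p,\qquad q:=\frac{d(d-1)}{d-2}.$$
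Thus $M_0$ is the intensity of the packing, and $M_d\leq C$ always. Let $N_a$ be the number of voids meeting $[0,a]^d$.

\begin{theorem}[Lower bounds]\label{thm1}
Let $d\geq3$. For every stationary ergodic packing and every symmetric matrix $\xi$,
\begin{equation}\label{main}
(\C^*\xi,\xi)\geq\frac{|\xi|^2}{C(1+M)},
\end{equation}
where $C$ is universal and $M$ is any of the following quantities:
\begin{itemize}
\item[(i)] $M=M_0^{\frac1{d-1}}M_q^{\frac{d-2}{d-1}}$, with no restriction on the sizes;
\item[(ii)] $M=M_{d+1}/a$, if all diameters are at least $a$;
\item[(iii)] $M=\E\big[N_a^{1/(d-1)}\big]$, if all diameters are at most $a$.
\end{itemize}
\end{theorem}

None of the three exponents $q$, $d+1$ and $1/(d-1)$ can be decreased.

\begin{theorem}[Optimality]\label{thm2}
Let $d\geq3$ and $0<\gamma<1/(d-1)$. For each of the following conditions there are an oval $K$ and a stationary ergodic packing of homothetic copies of $K$ which satisfies that condition and has $\C^*(e_1\otimes e_1)=0$:
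\begin{itemize}
\item[(i)] $M_p<\infty$ for all $0\leq p\leq q-\gamma$;
\item[(ii)] all diameters are at least $1$, and $M_{d+1-\gamma}<\infty$;
\item[(iii)] all diameters are at most $1$, and $\E\big[N_1^{\frac1{d-1}-\gamma}\big]<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Both theorems hold for $a^*$ as well. The lower bound follows from \eqref{main} by using displacements $(\zeta\cdot x+\varphi)e_1$, and the test fields for Theorem \ref{thm2} are of this form. Under \eqref{comparable}, our proof gives \eqref{main} with $M$ depending only on $A$, $d$ and $\Lambda$, so it also contains the positivity statement of Theorem A. We do not construct an extension operator.
\end{remark}

\begin{remark}
The oval in Theorem \ref{thm2} depends on $\gamma$. We do not determine the critical exponents for one prescribed shape, such as the ball. Some condition is needed for balls too, see Remark \ref{rem_balls}. The restriction $d\geq3$ is necessary, since touching disks can cut the plane into bounded pieces.
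\end{remark}

As an application we obtain homogenization. Let $\Omega$ be a bounded Lipschitz domain, $f\in L^2(\Omega;\R^d)$, and $\Omega_\eta:=\Omega\cap\eta F$ for $\eta>0$. Let $V_\eta$ be the closure of the restrictions to $\Omega_\eta$ of $C_c^\infty(\Omega;\R^d)$ in the norm $\|v\|_{L^2(\Omega_\eta)}+\|e(v)\|_{L^2(\Omega_\eta)}$. Let $u_\eta$ minimize
$$I_\eta[v]:=\int_{\Omega_\eta}\big(\C^0e(v),e(v)\big)+|v|^2-2f\cdot v$$
on $V_\eta$. It solves $u_\eta-\nabla\cdot(\C^0e(u_\eta))=f$ with traction-free voids and with $u_\eta=0$ on $\partial\Omega$. Put $\varrho:=\E\one_F$.

\begin{theorem}[Homogenization]\label{thm3}
Let $d\geq3$ and suppose that $M<\infty$ in one of the cases of Theorem \ref{thm1}. Then almost surely $\|u_\eta-u\|_{L^2(\Omega_\eta)}\to0$ as $\eta\to0$, where $u\in H_0^1(\Omega;\R^d)$ is the solution of $\varrho u-\nabla\cdot(\C^*e(u))=\varrho f$.
\end{theorem}

Theorem \ref{thm1} is proved by exhibiting an equilibrated stress that avoids the voids. We keep a constant stress $\xi$ in the solid and replace the missing stress in each void by a bounded membrane stress on its boundary, which convexity makes possible. A membrane of thickness $\delta$ costs energy of order $\int\delta^{-1}dS$, and $\delta$ is limited by the distance to the other voids. For $d\geq4$ this integral is estimated by counting neighbors. For $d=3$ a gap of width $\eps$ contributes $|\log\eps|$, the same divergence as in the energy of two nearly touching stiff inclusions \cite{k,bll}. We remove it by cutting off the whole stress in every narrow gap. The main difficulty is that smaller voids, with narrow gaps of their own, may lie where the cut is made.

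Section \ref{sec2} states the underlying estimate for finitely many voids and collects preliminaries. The membrane stress is constructed in Section \ref{sec3}. The finite estimate is proved in Section \ref{sec4} for $d\geq4$ and in Section \ref{sec5} for $d=3$. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec6}, and Theorem \ref{thm3} in Section \ref{sec7}.

\section{Preliminaries and the membrane stress}\label{sec2}

\subsection{The problem with finitely many voids}

Let $\Omega\subset\R^d$ be a bounded open set, and let $K_1,\dots,K_N\subset\Omega$ be a packing with $\dist(K_i,\partial\Omega)\geq r_i$. Write
$$\tO:=\Omega\setminus\bigcup_iK_i,\quad S_i:=\partial K_i,\quad\eps_{ij}:=\dist(K_i,K_j),\quad s_{ij}:=\min\{r_i,r_j\}.$$
We measure the crowding around $K_i$ by any number $m_i\geq1$ such that
\begin{equation}\label{mi}
\#\mathcal N_i\leq m_i^{d-1},\qquad\text{where}\quad\mathcal N_i:=\{j\ |\ \eps_{ij}\leq r_i/m_i\}.
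\end{equation}

\begin{prop}\label{prop_finite}
Let $d\geq3$ and assume \eqref{mi}. For every symmetric $\xi$ and every $u\in\xi x+H_0^1(\Omega;\R^d)$,
\begin{equation}\label{finite}
|\Omega|^2|\xi|^2\leq C\Big(|\Omega|+\sum_im_ir_i^d\Big)\int_{\tO}|e(u)|^2.
\end{equation}
\end{prop}

One may always take $m_i=N^{1/(d-1)}$. So $N$ voids lower the stiffness of $\Omega$ at most by a factor $CN^{1/(d-1)}$, however they are arranged.

Replacing $K_i=\{\Phi_i\leq0\}$ by $\{\Phi_i\leq-h\}$ for small $h>0$ preserves \eqref{oval} and \eqref{mi}, and both sides of \eqref{finite} converge as $h\to0$. Therefore, in Sections \ref{sec2}--\ref{sec5} we assume that \emph{the closed sets $K_i$ are pairwise disjoint}. By density we also assume that $u-\xi x\in C_c^\infty(\Omega;\R^d)$.

The next proposition transfers the stress in a void to its boundary. Its proof is given in Section \ref{sec3}.

\begin{prop}\label{prop_membrane}
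Let $K$ be a $\Lambda$-oval of size $r$, with boundary $S$ and outer normal $n$.
\begin{itemize}
\item[(a)] If $d=3$, then for every symmetric $\xi$ there is a continuous field $T$ of symmetric matrices on $S$ such that $Tn=0$, $|T|\leq Cr|\xi|$, and
$$\int_S(T,e(w))\,dS=\int_K(\xi,e(w))\,dx\qquad\text{for all }w\in C^1(\R^3;\R^3).$$
\item[(b)] If $d\geq3$, then $\big|\int_Ke(w)\,dx\big|\leq Cr\int_S|e(w)|\,dS$ for all $w\in C^1(\R^d;\R^d)$.
\end{itemize}
\end{prop}

\subsection{Geometry of packings}

By \eqref{oval} and Taylor's formula, $|\nabla\Phi_i|$ is comparable to $r_i$ on $S_i$, and at each point of $S_i$ the set $K_i$ contains a tangent ball of radius $r_i/C$ and is contained in a tangent ball of radius $Cr_i$. In particular, for $\rho\leq r_i/C$, every point of $K_i$ belongs to a closed ball of radius $\rho$ contained in $K_i$. Comparing volumes gives two counting principles.
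\begin{itemize}
\item[(P1)] A ball of radius $A\rho$, $A\geq1$, meets at most $CA^d$ voids of size at least $\rho$.
\item[(P2)] If $\rho\leq r_i$, at most $C(r_i/\rho)^{d-1}$ voids of size at least $\rho/2$ are within distance $\rho$ of $K_i$.
\end{itemize}
For $j\neq i$, let $p_{ij}$ be the point of $K_i$ nearest to $K_j$.

\begin{lemma}\label{lem_dist}
For $x\in S_i$ and $j\neq i$,
$$\dist(x,K_j)\geq\frac1C\Big(\eps_{ij}+\min\Big\{\frac{|x-p_{ij}|^2}{s_{ij}},\,|x-p_{ij}|\Big\}\Big).$$
\end{lemma}

\begin{proof}
Choose coordinates with $p_{ij}=0$ and $p_{ji}=\eps_{ij}e_d$. For $z\in K_j$, the circumscribed tangent balls give
$$|z-x|\geq z_d-x_d\geq\eps_{ij}+\frac{|x|^2}{Cr_i}+\frac{|z-p_{ji}|^2}{Cr_j}.$$
This suffices if $|z-p_{ji}|\geq|x|/2$. Otherwise $|x|\leq|z-x|+|x|/2+\eps_{ij}$, so $|x|\leq4|z-x|$.
\end{proof}

\subsection{Regularization near the voids}

Let $\Psi$ be the space of rigid displacements. We use Korn's inequality in the following form \cite{adm,drs}. If $G$ is a bounded John domain, $1<p<\infty$ and $v\in W^{1,p}(G;\R^d)$, then for some $\psi\in\Psi$,
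\begin{equation}\label{korn}
(\diam G)^{-1}\|v-\psi\|_{L^p(G)}+\|\nabla(v-\psi)\|_{L^p(G)}\leq C\|e(v)\|_{L^p(G)},
\end{equation}
with a constant depending only on $d$, $p$ and the John constant of $G$. Up to dilation, each domain to which we apply \eqref{korn} is the image of a fixed Lipschitz domain under a map with universal bi-Lipschitz constant. So the constant in \eqref{korn} will be universal.

The thickness available to the membrane at $x\in S_i$ is
$$\delta(x):=\min\Big\{r_i,\ \min_{j\neq i}\dist(x,K_j)\Big\}>0.$$
The next lemma glues local rigid displacements on a Whitney covering, as in \cite{dm}.

\begin{lemma}\label{lem_reg}
There is $w\in\xi x+C_c^\infty(\Omega;\R^d)$ such that
\begin{equation}\label{reg}
\int_{\tO}|e(w)|^2+\sum_i\int_{S_i}\delta\,|e(w)|^2\,dS\leq C\int_{\tO}|e(u)|^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix a small universal $c\leq1/100$. Cover $\bigcup_iS_i$ by finitely many balls $B_k$, with centers $z_k\in\bigcup_iS_i$ and radii $\rho_k=c\,\delta(z_k)$, such that the balls $\frac15B_k$ are disjoint. Each $8B_k$ lies in $\Omega$ and meets only one void, and two of these balls belonging to different voids are disjoint. Since $\delta$ is $1$-Lipschitz on each $S_i$, intersecting balls $8B_k$ have radii within a factor $2$ of each other, and their overlap is bounded. For small $c$, the set $G_k:=8B_k\cap\tO$ is uniformly bi-Lipschitz to a half ball. By \eqref{korn} there is $\psi_k\in\Psi$ with
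$$\|u-\psi_k\|_{L^2(G_k)}\leq C\rho_kE_k,\qquad E_k:=\|e(u)\|_{L^2(G_k)}.$$
Take $\phi_k\in C_c^\infty(2B_k)$ with $\phi_k\geq0$, $|\nabla\phi_k|\leq C/\rho_k$ and $\sum\phi_k\leq1$, with equality near $\bigcup_iS_i$. Put $w:=u+\sum_k\phi_k(\psi_k-u)$. With $\odot$ the symmetric tensor product,
$$e(w)=\Big(1-\sum_k\phi_k\Big)e(u)+\sum_k\nabla\phi_k\odot(\psi_k-u),$$
which gives the bound on $\tO$.

At $x\in S_i\cap B_l$ we have $e(w)=\sum_k\nabla\phi_k\odot(\psi_k-\psi_l)$. If $x\in2B_k$, then $G_k\cap G_l$ contains half of $B(x,\rho_l)$, because $K_i$ is convex. As $\psi_k-\psi_l$ is affine, $|(\psi_k-\psi_l)(x)|\leq C\rho_l^{1-d/2}(E_k+E_l)$. Hence
$$\int_{S_i\cap B_l}\delta\,|e(w)|^2\,dS\leq C\sum_{k:\,2B_k\cap B_l\neq\emptyset}E_k^2,$$
and we sum over $l$.
\end{proof}

\section{Proof of Proposition \ref{prop_membrane}}\label{sec3}

It is classical that a closed convex shell carries balanced loads by membrane stresses; see Vekua \cite{v}. We need a bound that is uniform in the shape, and we obtain it from the linearized Minkowski problem, cf.\ Nirenberg \cite{n}.

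\begin{proof}[Proof of Proposition \ref{prop_membrane}]
We may assume that $r=1$, $|\xi|=1$, and that $\Phi$ is minimal at the origin. In Steps 1--3, $d=3$.

\smallskip
{\bf STEP 1. The linearized Minkowski operator.}
For a function $\phi$ on the unit sphere $\mathbb S^2$, put $W_\phi:=\nabla^2\phi+\phi I$, an endomorphism of the tangent plane. It is the differential of the map $n\mapsto\nabla\phi+\phi n$. Let $h$ be the support function of $K$, and identify $\mathbb S^2$ with $S$ through the inverse Gauss map $x=\nabla h+hn$. By \eqref{oval}, $h\geq1/C$, $W_h\geq I/C$ and $\|h\|_{C^4}\leq C$. Define the elliptic operator
$$L\phi:=\tr(W_\phi\cof W_h).$$
The mixed volume form $\int_{\mathbb S^2}\phi_1\tr(W_{\phi_2}\cof W_{\phi_3})$ is symmetric in $\phi_1,\phi_2,\phi_3\in C^2$; see \cite{s}. In particular $L$ is symmetric.

Its kernel consists of the linear functions $c\cdot n$, by the following classical argument. If $L\phi=0$, then $\det W_\phi\leq0$, with equality only where $W_\phi=0$. But $2\int h\det W_\phi=\int\phi L\phi=0$. So $W_\phi=0$, and $\nabla\phi+\phi n$ is constant.

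By the Fredholm alternative, for every $g\in C^{1/2}(\mathbb S^2)$ orthogonal to the linear functions there is a unique solution of $L\phi=g$ orthogonal to them, and
\begin{equation}\label{schauder}
\|\phi\|_{C^{2,1/2}}\leq C\|g\|_{C^{1/2}}.
\end{equation}
The constant is universal. Otherwise the Schauder estimate and the Arzel\`a--Ascoli theorem would produce a limit $h\in C^3$, with $h>0$ and $W_h>0$, whose operator annihilates a nonzero $C^2$ function orthogonal to the linear ones. We have just excluded this.

\smallskip
{\bf STEP 2. Stresses as $1$-forms.}
Let $\theta$ be an $\R^3$-valued $1$-form on $S$. With a positively oriented orthonormal tangent frame $f_1,f_2$, set
$$T_\theta:=\theta(f_2)\otimes f_1-\theta(f_1)\otimes f_2,\qquad\text{so that}\quad\sum_k\dd w_k\wedge\theta_k=(T_\theta,\nabla w)\,dS.$$
The form $\beta:=-\frac12\,\xi(x\times\dd x)$ satisfies $\dd\beta=-\xi n\,dS$. So if $\theta=\beta+\dd Y$ with $Y\in C^1(S;\R^3)$, Stokes' theorem gives
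\begin{equation}\label{stokes}
\int_S(T_\theta,\nabla w)\,dS=\int_Sw\cdot\xi n\,dS=\int_K(\xi,e(w))\,dx.
\end{equation}
Always $T_\theta n=0$. If $\theta$ takes tangent values, put $\tr_S\theta:=f_1\cdot\theta(f_1)+f_2\cdot\theta(f_2)$. In that case $T_\theta$ is symmetric exactly when $\tr_S\theta=0$, and
\begin{equation}\label{rot}
\big(T_\theta,\nabla(c\times x)\big)=(c\cdot n)\tr_S\theta\qquad\text{for all }c\in\R^3.
\end{equation}

\smallskip
{\bf STEP 3. Choice of $Y$.}
Regard $\beta$ as a form on $\mathbb S^2$, and let $b$ be the tangent field with $b\cdot X=n\cdot\beta(X)$ for all tangent vectors $X$ of $\mathbb S^2$. Since $n\cdot\dd b(X)=-b\cdot X$, the form $\theta^0:=\beta+\dd b$ takes tangent values. Put $g:=-\det W_h\,\tr_S\theta^0$. Then $\|g\|_{C^1}\leq C$.

The area element of $S$ is $\det W_h$ times that of $\mathbb S^2$. Hence \eqref{stokes} with $w=c\times x$ and \eqref{rot} show that $g$ is orthogonal to the linear functions. Let $L\phi=g$ as in Step 1, and set
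$$\theta:=\theta^0+\dd(\nabla\phi+\phi n).$$
This form takes tangent values, and $\tr_S\theta=\tr_S\theta^0+\tr(W_\phi W_h^{-1})=0$. By \eqref{schauder} and \eqref{stokes}, $T:=T_\theta$ has the properties stated in (a). Part (b) for $d=3$ follows.

\smallskip
{\bf STEP 4. Higher dimensions.}
Let $a$ be a unit vector and $V\ni a$ a three-dimensional subspace. For $z\in V^\perp$, restriction of $\Phi$ shows that $K\cap(z+V)$, if it has more than one point, is a three-dimensional $\Lambda$-oval of size at most $1$. Applying the case $d=3$ to the $V$-component of $w$, we get
$$\Big|\int_{K\cap(z+V)}e(w)a\cdot a\Big|\leq C\int_{S\cap(z+V)}|e(w)|\,d\mathcal H^2.$$
Integration in $z$ and the coarea formula give $|\int_Ke(w)a\cdot a|\leq C\int_S|e(w)|\,dS$. As $a$ is arbitrary, (b) follows.
\end{proof}

\section{Proof of Proposition \ref{prop_finite} in dimensions $d\geq4$}\label{sec4}

We call $\{i,j\}$ a \emph{close pair}, and write $j\sim i$, if $j\neq i$ and $\eps_{ij}\leq s_{ij}$. For a close pair define
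$$\Gamma_{ij}(x):=\frac{\one_{\{|x-p_{ij}|<s_{ij}\}}}{\eps_{ij}+|x-p_{ij}|^2/s_{ij}},\qquad x\in S_i.$$
For $k\geq0$ let $J_i^k:=\{j\sim i\ |\ 2^{-k-1}r_i<s_{ij}\leq2^{-k}r_i\}$. The following lemma separates the contribution of the narrow gaps from the rest of $1/\delta$. It holds in dimension three as well.

\begin{lemma}\label{lem_count}
Let $d\geq3$. For every $i$ and $k$,
\begin{equation}\label{count}
\#J_i^k\leq C\min\{2^k,m_i\}^{d-1},\qquad\sum_{j\sim i}s_{ij}^{d-2}\leq Cm_ir_i^{d-2}.
\end{equation}
Moreover, there is a function $\Gamma_i\geq0$ on $S_i$ such that
\begin{equation}\label{split}
\frac1\delta\leq\Gamma_i+C\sum_{j\sim i}\Gamma_{ij},\qquad\int_{S_i}\Gamma_i\,dS\leq Cm_ir_i^{d-2}.
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $r_i=1$, and write $m=m_i$. By (P2), $\#J_i^k\leq C2^{k(d-1)}$. If $2^k\geq m$, then $J_i^k\subset\mathcal N_i$, so $\#J_i^k\leq m^{d-1}$. Multiplying by $2^{-k(d-2)}$ and summing two geometric series, we obtain \eqref{count}.

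Let $x\in S_i$ and $j\neq i$. If $j\notin\mathcal N_i$, then $\dist(x,K_j)\geq1/m$. If $|x-p_{ij}|\geq s_{ij}$, or if $\{i,j\}$ is not close, Lemma \ref{lem_dist} gives $\dist(x,K_j)\geq|x-p_{ij}|/C$. In the remaining case it gives $1/\dist(x,K_j)\leq C\Gamma_{ij}(x)$. So the first inequality in \eqref{split} holds with
$$\Gamma_i(x):=Cm+C\sum_{j\in\mathcal N_i\setminus\{i\}}\frac{\one_{\{|x-p_{ij}|<1/m\}}}{|x-p_{ij}|}.$$
The part of a convex surface in a ball of radius $\rho$ has area at most $C\rho^{d-1}$. Since $d-1>1$, it follows that $\int_{S_i}\Gamma_i\,dS\leq Cm+Cm^{d-1}m^{2-d}\leq Cm$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_finite} for $d\geq4$]
Now $d-1>2$, so $\int_{S_i}\Gamma_{ij}\,dS\leq Cs_{ij}^{d-2}$. By Lemma \ref{lem_count}, $\int_{S_i}\delta^{-1}dS\leq Cm_ir_i^{d-2}$. Let $w$ be given by Lemma \ref{lem_reg}. Since $\int_\Omega e(w)=|\Omega|\xi$, Proposition \ref{prop_membrane}(b) and the Cauchy--Schwarz inequality yield
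\begin{align*}
|\Omega||\xi|&\leq\int_{\tO}|e(w)|+C\sum_ir_i\int_{S_i}|e(w)|\,dS\\
&\leq C\Big(|\Omega|+\sum_ir_i^2\int_{S_i}\frac{dS}{\delta}\Big)^{1/2}\Big(\int_{\tO}|e(w)|^2+\sum_i\int_{S_i}\delta|e(w)|^2dS\Big)^{1/2}.
\end{align*}
Together with \eqref{reg}, this is \eqref{finite}.
\end{proof}

\section{Proof of Proposition \ref{prop_finite} in dimension three}\label{sec5}

Let $d=3$ and $|\xi|=1$. Let $T_i$ be the membrane stress of $K_i$ from Proposition \ref{prop_membrane}(a). The matrix-valued measure
$$\sigma:=\xi\,\one_{\tO}\,dx+\sum_iT_i\,dS|_{S_i}$$
is carried by $X:=\tO\cup\bigcup_iS_i$, and it satisfies
\begin{equation}\label{sigma}
\langle\sigma,e(v)\rangle=\int_\Omega(\xi,e(v))\,dx\qquad\text{for all }v\in C^1(\R^3;\R^3).
\end{equation}
The integral of $\Gamma_{ij}$ is now of order $s_{ij}\log(2s_{ij}/\eps_{ij})$, so the argument of Section \ref{sec4} fails. We use the following substitute.

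\begin{prop}\label{prop_cut}
There is a Borel function $\Theta:X\to[0,1]$ such that
\begin{equation}\label{cut1}
\int_{S_i}\frac{\Theta^2}{\delta}\,dS\leq Cm_ir_i\qquad\text{for all }i,
\end{equation}
and, for every smooth $w$,
\begin{equation}\label{cut2}
\big|\langle\sigma,(1-\Theta)e(w)\rangle\big|\leq C\Big(\sum_im_ir_i^3\Big)^{1/2}\|e(w)\|_{L^2(\tO)}.
\end{equation}
\end{prop}

We show first how it implies \eqref{finite}.

\begin{proof}[Proof of Proposition \ref{prop_finite} for $d=3$]
Let $w$ be given by Lemma \ref{lem_reg}. By \eqref{sigma},
$$|\Omega|=\langle\sigma,\Theta e(w)\rangle+\langle\sigma,(1-\Theta)e(w)\rangle.$$
The first term is at most $\int_{\tO}|e(w)|+C\sum_ir_i\int_{S_i}\Theta|e(w)|\,dS$. By the Cauchy--Schwarz inequality, \eqref{cut1} and \eqref{reg}, this is at most $C(|\Omega|+\sum m_ir_i^3)^{1/2}\|e(u)\|_{L^2(\tO)}$. The second term obeys the same bound by \eqref{cut2} and \eqref{reg}.
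\end{proof}

\subsection{Cutoff functions in the narrow gaps}

Let $\alpha=\{i,j\}$ be a close pair. Write $\eps=\eps_\alpha=\eps_{ij}$, $s=s_\alpha=s_{ij}$ and $R_\alpha=\max\{r_i,r_j\}$. Choose coordinates $x=(y,z)\in\R^2\times\R$ in which $p_{ij}=(0,0)$ and $p_{ji}=(0,\eps)$. By convexity and the tangent balls, there is a universal $c_0>0$ such that in the cylinder $\{|y|\leq c_0s,\ -c_0s\leq z\leq\eps+c_0s\}$ the two voids are $\{z\leq h_-(y)\}$ and $\{z\geq h_+(y)\}$, where
\begin{equation}\label{gap}
\frac1C\Big(\eps+\frac{|y|^2}s\Big)\leq h_+-h_-\leq\eps+\frac{C|y|^2}s,\qquad|\nabla h_\pm|\leq\frac{C|y|}s.
\end{equation}
For $\rho\leq c_0s$ put
$$Z_\alpha(\rho):=\{(y,z)\ |\ |y|\leq\rho,\ h_-(y)\leq z\leq h_+(y)\}.$$
This set may meet other voids.

Let $\kappa>0$ be a small universal constant. It is chosen after the constants in \eqref{gap} and in Lemma \ref{lem_nest}, which do not depend on it. Define $n_\alpha$ as the least integer $n\geq1$ such that at most $n$ voids $K_l$, $l\notin\alpha$, meet $Z_\alpha(5\kappa sn^{-7})$. It exists because there are finitely many voids. Set
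\begin{equation}\label{tau}
\tau_\alpha:=\kappa s_\alpha n_\alpha^{-7},\qquad t_\alpha:=\frac{\tau_\alpha^2}{s_\alpha},\qquad\text{so that}\quad\frac{t_\alpha}{\tau_\alpha}=\kappa n_\alpha^{-7}.
\end{equation}
We call $\alpha$ \emph{tight} if $\eps_\alpha\leq t_\alpha$. For a tight pair, the gap has thickness at most $C_0t_\alpha$ over $|y|\leq6\tau_\alpha$, with $C_0$ universal, and at least $t_\alpha/C$ over $|y|\geq\tau_\alpha/2$.

For tight $\alpha$, let $\mathcal L_\alpha$ be the set of $l\notin\alpha$ such that $K_l$ meets $Z_\alpha(5\tau_\alpha)$. Thus $\#\mathcal L_\alpha\leq n_\alpha$. For $l\in\mathcal L_\alpha$, let $y^l$ be the $y$-coordinate of some point of $K_l$, and let $Q_l:=y^l+[-C_1t_\alpha,C_1t_\alpha]^2$. Projection always means the map $(y,z)\mapsto y$ in the coordinates of $\alpha$.

\begin{lemma}\label{lem_nest}
If $C_1$ is a large universal constant and $\kappa$ is small, the following holds for every tight pair $\alpha$.
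\begin{itemize}
\item[(a)] For $l\in\mathcal L_\alpha$, we have $r_l\leq Ct_\alpha$, and $K_l$ projects into $Q_l$.
\item[(b)] Let $\beta\neq\alpha$ be tight, with $t_\beta\leq t_\alpha$, and let $Z_\beta(3\tau_\beta)$ meet $Z_\alpha(3\tau_\alpha)$. Then $Z_\beta(3\tau_\beta)$ projects into one $Q_l$, $l\in\mathcal L_\alpha$, and $X\cap Z_\beta(3\tau_\beta)\subset Z_\alpha(5\tau_\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $r_l/t_\alpha$ exceeded a large constant, $K_l$ would contain a ball of radius $C_0t_\alpha$ meeting $Z_\alpha(5\tau_\alpha)$. This ball misses the two voids of $\alpha$, and its diameter is less than $\tau_\alpha$ for small $\kappa$. So it would lie in $Z_\alpha(6\tau_\alpha)$, which is too thin to contain it.

(b) Let $x$ be a common point and choose $l\in\beta\setminus\alpha$. Some point of $K_l$ is within distance $C_0t_\beta\leq C_0t_\alpha$ of $x$. It is outside the voids of $\alpha$, hence in $Z_\alpha(5\tau_\alpha)$. Thus $l\in\mathcal L_\alpha$, and by (a),
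$$\diam Z_\beta(3\tau_\beta)\leq Cs_\beta\leq Cr_l\leq Ct_\alpha.$$
So all of $Z_\beta(3\tau_\beta)$ is within distance $Ct_\alpha$ of both $x$ and $K_l$. Both assertions follow.
\end{proof}

For tight $\alpha$ we drop the subscript from $n,\tau,t$ and put
$$I_\nu:=\bigcup_{l\in\mathcal L_\alpha}\big(y^l_\nu-(C_1+1)t,\ y^l_\nu+(C_1+1)t\big),\qquad\nu=1,2.$$
The components of $I_1\times I_2$ are at most $n^2$ open rectangles $\Pi$, with sides between $2t$ and $Cnt$ and total area at most $C(nt)^2$. Every $Q_l$ lies in one of them, at distance at least $t$ from its boundary. Hence the \emph{frame}
$$\Pi':=\{y\in\Pi\ |\ \dist(y,\partial\Pi)<t\}$$
meets no $Q_l$.

The values of $|y|$ on the closures of the rectangles form a closed set of measure at most $Cn^3t\leq C\kappa\tau\leq\tau/2$. We can therefore choose a smooth radial function $\zeta:\R^2\to[0,1]$ such that
\begin{equation}\label{zeta}
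\begin{gathered}
\zeta=1\ \text{ for }|y|\leq\tau,\qquad\zeta=0\ \text{ for }|y|\geq2\tau,\\
|\nabla\zeta|\leq4/\tau,\qquad\nabla\zeta=0\ \text{ on }I_1\times I_2.
\end{gathered}
\end{equation}
Define $\zeta_\alpha:=\zeta(y)$ on $Z_\alpha(5\tau)$ and $\zeta_\alpha:=0$ elsewhere. Finally, put
$$U_\alpha:=\Big\{(y,z)\in\tO\cap Z_\alpha(3\tau)\ \Big|\ y\notin\bigcup_{l\in\mathcal L_\alpha}Q_l\Big\}.$$
By Lemma \ref{lem_nest}(b), the sets $U_\alpha$ are pairwise disjoint.

\subsection{The cost of one cutoff}

\begin{lemma}\label{lem_neck}
For every tight pair $\alpha$ and every smooth $w$,
$$\big|\langle\sigma,\zeta_\alpha e(w)\rangle\big|\leq CR_\alpha\sqrt{s_\alpha}\,\|e(w)\|_{L^2(U_\alpha)}.$$
\end{lemma}

\begin{proof}
Write $E:=\|e(w)\|_{L^2(U_\alpha)}$. For a planar set $B$, let $\widehat B:=\{y\in B,\ h_-(y)<z<h_+(y)\}$. Let $G$ be this set for the annulus $B=\{\tau<|y|<2\tau\}$. Then $|G|$ is comparable to $\tau^2t$.

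\smallskip
{\bf STEP 1. Filling in the small voids.}
Let $\Pi$ be one of the rectangles that meet the annulus. It lies in $\{\tau/2<|y|<3\tau\}$, and $\widehat{\Pi'}\subset U_\alpha$ by Lemma \ref{lem_nest}(a). Cover $\Pi'$, with bounded overlap, by a chain of at most $Cn$ squares $B_k\subset\Pi'$ of side $t$, consecutive ones sharing at least half of their area. By \eqref{gap}, each $\widehat B_k$ is uniformly bi-Lipschitz to a cube of side $t$. So \eqref{korn} gives $\psi_k\in\Psi$ with
$$\|w-\psi_k\|_{L^2(\widehat B_k)}\leq CtE_k,\qquad E_k:=\|e(w)\|_{L^2(\widehat B_k)}.$$
The affine map $\psi_k-\psi_{k+1}$ has $L^2$ norm at most $Ct(E_k+E_{k+1})$ on $\widehat B_k\cap\widehat B_{k+1}$. All the sets $\widehat B_{k'}$ are within distance $Cnt$ of each other, so on each of them its norm is at most $Cnt(E_k+E_{k+1})$. Summing along the chain gives $\|w-\psi_1\|_{L^2(\widehat B_{k'})}\leq Cn^{3/2}t\|e(w)\|_{L^2(\widehat{\Pi'})}$ for every $k'$. With $\psi_\Pi:=\psi_1$ we conclude that
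$$\|w-\psi_\Pi\|_{L^2(\widehat{\Pi'})}\leq Cn^2t\,\|e(w)\|_{L^2(\widehat{\Pi'})}.$$

Define a Lipschitz map $\bar w$ on $\overline G$ as follows. Over each such rectangle put
$$\bar w:=\psi_\Pi+\Big(1-\frac{\dist(y,\partial\Pi)}t\Big)_+(w-\psi_\Pi),$$
and elsewhere put $\bar w:=w$. Let $G'$ be the part of $G$ over $I_1\times I_2$. The frames are disjoint and $G\setminus G'\subset U_\alpha$, so
$$\|e(\bar w)\|_{L^2(G\setminus G')}\leq E,\qquad\|e(\bar w)\|_{L^2(G')}\leq Cn^2E,\qquad\frac{|G'|}{|G|}\leq C\Big(\frac{nt}\tau\Big)^2\leq Cn^{-12}.$$
The small volume of $G'$ absorbs the factor $n^2$. Indeed, by H\"older's inequality,
\begin{equation}\label{filled}
\Big(\frac1{|G|}\int_G|e(\bar w)|^{3/2}\Big)^{2/3}\leq\frac{CE}{|G|^{1/2}}\Big(1+n^2\Big(\frac{|G'|}{|G|}\Big)^{1/6}\Big)\leq\frac{CE}{\tau\sqrt t}.
\end{equation}

\smallskip
{\bf STEP 2. Korn's inequality in the thin ring.}
Let $A:=\operatorname{diag}(\tau,\tau,t)$. By \eqref{gap} and \eqref{tau}, $|\nabla h_\pm|\leq Ct/\tau$ on the annulus. Hence $A^{-1}G$ is uniformly bi-Lipschitz to $\{1<|y|<2\}\times(0,1)$. The substitution $\tilde v(x):=Av(Ax)$ maps $\Psi$ onto itself and satisfies $e(\tilde v)(x)=A\,e(v)(Ax)\,A$, so it multiplies the size of the strain by at most $\tau^2$.

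Apply \eqref{korn} with $p=3/2$ and the trace inequality on $A^{-1}G$ to the transform of $\bar w$. Let $\Sigma$ be the union of the upper and lower faces of $G$. By \eqref{filled}, there is $\psi\in\Psi$ with
\begin{equation}\label{ring}
\frac1{\tau^2t}\int_G|A(\bar w-\psi)|+\frac1{\tau^2}\int_\Sigma|A(\bar w-\psi)|\,dS\leq C\tau^2\frac{E}{\tau\sqrt t}=C\sqrt s\,E.
\end{equation}

\smallskip
{\bf STEP 3. Conclusion.}
The function $\zeta_\alpha$ is the restriction to $X$ of a function in $C_c^\infty(\Omega)$. To see this, multiply $\zeta(y)$ by a cutoff in $z$ at scale $Ct$ that equals $1$ near $Z_\alpha(2\tau)$; the rest of the support is then interior to the two voids. By \eqref{sigma}, $\langle\sigma,e(\zeta_\alpha(w-\psi))\rangle=0$, that is,
$$\langle\sigma,\zeta_\alpha e(w)\rangle=-\langle\sigma,\nabla\zeta_\alpha\odot(w-\psi)\rangle.$$
By \eqref{zeta} and Lemma \ref{lem_nest}(a), where $\nabla\zeta_\alpha\neq0$ there is no other void and $w=\bar w$. With $T$ denoting $T_i$ or $T_j$ on the two faces, we get
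\begin{align*}
\big|\langle\sigma,\zeta_\alpha e(w)\rangle\big|\leq{}&\int_G|A^{-1}\xi\nabla\zeta_\alpha|\,|A(\bar w-\psi)|\\
&+\int_\Sigma|A^{-1}T\nabla\zeta_\alpha|\,|A(\bar w-\psi)|\,dS.
\end{align*}
Clearly $|A^{-1}\xi\nabla\zeta_\alpha|\leq C/(\tau t)$. The vector $T\nabla\zeta_\alpha$ has length at most $CR_\alpha/\tau$. It is tangent to a face of slope at most $Ct/\tau$, so its third component is at most $CR_\alpha t/\tau^2$. Therefore $|A^{-1}T\nabla\zeta_\alpha|\leq CR_\alpha/\tau^2$. By \eqref{ring}, the right side is at most $C(\tau+R_\alpha)\sqrt s\,E$. Since $\tau\leq R_\alpha$, the lemma follows.
\end{proof}

\subsection{Summation over the gaps}

\begin{proof}[Proof of Proposition \ref{prop_cut}]
Set $\Theta:=\prod_\alpha(1-\zeta_\alpha)$, the product over all tight pairs.

\smallskip
{\bf STEP 1. Proof of \eqref{cut2}.}
Order the tight pairs so that $t_\alpha$ is nonincreasing. Then
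$$1-\Theta=\sum_\beta\zeta_\beta\prod_{\alpha\text{ before }\beta}(1-\zeta_\alpha).$$
If $\alpha$ comes before $\beta$, then $\zeta_\alpha$ is constant on $X\cap Z_\beta(3\tau_\beta)$, by Lemma \ref{lem_nest}(b) and \eqref{zeta}. So $1-\Theta=\sum_\beta c_\beta\zeta_\beta$ on $X$, with constants $c_\beta\in[0,1]$. The sets $U_\beta$ are disjoint, and Lemma \ref{lem_neck} gives
$$\big|\langle\sigma,(1-\Theta)e(w)\rangle\big|\leq C\Big(\sum_\beta R_\beta^2s_\beta\Big)^{1/2}\|e(w)\|_{L^2(\tO)}.$$
By \eqref{count}, $\sum_\beta R_\beta^2s_\beta\leq\sum_ir_i^2\sum_{j\sim i}s_{ij}\leq C\sum_im_ir_i^3$.

\smallskip
{\bf STEP 2. The contribution of one gap to \eqref{cut1}.}
Fix $i$, rescale so that $r_i=1$, and write $m=m_i$. Let $j\sim i$ and $\alpha=\{i,j\}$. If $\alpha$ is tight, then $\Theta=0$ on $S_i\cap B(p_{ij},\tau_\alpha)$. If it is not, then $\eps_\alpha>t_\alpha$. In both cases,
\begin{equation}\label{log}
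\int_{S_i}\Theta^2\Gamma_{ij}\,dS\leq Cs_\alpha\log\Big(2+\frac{s_\alpha}{\max\{\eps_\alpha,t_\alpha\}}\Big).
\end{equation}
Let $\nu_j$ be the number of $l\in\mathcal N_i$ such that $K_l$ meets $B(p_{ij},2s_\alpha)$. We claim that
\begin{equation}\label{onegap}
\int_{S_i}\Theta^2\Gamma_{ij}\,dS\leq Cs_\alpha(1+\nu_j+ms_\alpha)^{1/4}.
\end{equation}
If $\eps_\alpha>1/(2m)$, this follows at once from \eqref{log}. Otherwise, let $n$ be the least integer with $n\geq\max\{1,\nu_j,ms_\alpha\}$. By \eqref{gap}, the set $Z_\alpha(5\kappa s_\alpha n^{-7})$ lies in $B(p_{ij},2s_\alpha)$, and its points are within distance $\eps_\alpha+C\kappa^2s_\alpha/n\leq1/m$ of $K_i$. So it meets at most $\nu_j\leq n$ voids. Hence $n_\alpha\leq n\leq1+\nu_j+ms_\alpha$. Since $s_\alpha/t_\alpha=\kappa^{-2}n_\alpha^{14}$, \eqref{log} again implies \eqref{onegap}.

\smallskip
{\bf STEP 3. Proof of \eqref{cut1}.}
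We have $\sum_{j\in J_i^k}(1+\nu_j)\leq Cm^2$ for every $k$. Indeed, by (P1), each ball $B(p_{ij},2s_{ij})$ with $j\in J_i^k$ meets at most $C$ voids of size at least $2^{-k}$. Again by (P1), applied to the voids $K_j$, each smaller void meets at most $C$ of these balls. Both $\#J_i^k$ and $\#\mathcal N_i$ are at most $Cm^2$.

Put $a_k:=2^k/m$, so that $\#J_i^k\leq Cm^2\min\{a_k,1\}^2$ by \eqref{count}. From \eqref{onegap} and H\"older's inequality,
\begin{align*}
\sum_{j\in J_i^k}\int_{S_i}\Theta^2\Gamma_{ij}\,dS&\leq C2^{-k}\Big((\#J_i^k)^{3/4}m^{1/2}+\#J_i^k\,a_k^{-1/4}\Big)\\
&\leq Cm\min\{a_k^{1/2},a_k^{-1}\}.
\end{align*}
The sum over $k$ is at most $Cm$. With \eqref{split}, this proves \eqref{cut1}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec6}

\subsection{The lower bounds}

Case (i) rests on the following choice of the numbers $m_i$.

\begin{lemma}\label{lem_choice}
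For any packing of $N$ voids and any $\ell>0$, there are $m_i\geq1$ satisfying \eqref{mi} such that
$$\sum_im_ir_i^d\leq C\Big(N\ell^d+\ell^{d-q}\sum_ir_i^q\Big).$$
\end{lemma}

\begin{proof}
Put $\rho_i:=\min\{r_i,\ell\}$, $k_i:=\#\{j\ |\ \eps_{ij}\leq\rho_i\}\geq1$, and $m_i:=r_i/\rho_i+k_i^{1/(d-1)}$. Then \eqref{mi} holds. If $r_i\leq\ell$, we have $m_ir_i^d\leq2k_i\rho_i^d$. If $r_i>\ell$, we use $q\geq d+1$ and Young's inequality with $\frac dq+\frac1{d-1}=1$ to get
$$m_ir_i^d\leq2\ell^{d-q}r_i^q+k_i\rho_i^d.$$
It remains to bound $\sum_ik_i\rho_i^d$, the sum of $\rho_i^d$ over the ordered pairs $(i,j)$ with $\eps_{ij}\leq\rho_i$. For fixed $i$, (P1) allows at most $C$ such $j$ with $r_j\geq\rho_i$. For fixed $j$ and $k\geq0$, it allows at most $C$ such $i$ with $r_j<\rho_i$ and $2^{-k-1}\ell<\rho_i\leq2^{-k}\ell$, because all these $K_i$ meet one ball of radius $C2^{-k}\ell$. Each of the two kinds of pairs thus contributes at most $CN\ell^d$.
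\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $M<\infty$ and that the packing is not empty. Let $\Omega=(0,L)^d$. Keep only the voids with $\dist(K_i,\R^d\setminus\Omega)\geq C\diam K_i$, where $C$ is so large that $C\diam K_i\geq r_i$. For these voids we can choose $m_i$ satisfying \eqref{mi} so that
\begin{equation}\label{YL}
\sum_im_ir_i^d\leq Y_L,\qquad\E Y_L\leq CM|\Omega|,
\end{equation}
for a random variable $Y_L$. In case (i), use Lemma \ref{lem_choice} with $\ell=(M_q/M_0)^{1/q}$. In case (ii), (P2) with $\rho=a/C$ shows that $m_i=Cr_i/a$ is admissible. In case (iii), take $m_i^{d-1}=\#\{j\ |\ \eps_{ij}\leq r_i\}$. For each $x\in K_i$ this is at most the number $N(x)$ of voids meeting $B(x,Ca)$. So we may take $Y_L=C\int_\Omega N(x)^{1/(d-1)}dx$, and \eqref{YL} follows by covering $B(x,Ca)$ with $C$ cubes of side $a$. Under \eqref{comparable}, (P1) permits a constant $m_i$.

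Let $\varphi$ be admissible in \eqref{cell}. Let $\phi_L\in C_c^\infty(\Omega;[0,1])$ equal $1$ at distance at least $1$ from $\partial\Omega$, with $|\nabla\phi_L|\leq C$. Apply Proposition \ref{prop_finite} to $u=\xi x+\phi_L\varphi$, take square roots and expectations, and use the Cauchy--Schwarz inequality and \eqref{YL}. This gives
$$|\xi|^2\leq C(1+M)\,\frac1{|\Omega|}\,\E\int_{\tO}|e(u)|^2.$$
The strain $e(u)$ is bounded independently of $L$. A point $x\in\Omega$ lies in a discarded void only if that void has diameter at least $\dist(x,\partial\Omega)/C$. By stationarity, the probability of this tends to $0$ as $\dist(x,\partial\Omega)\to\infty$. Letting $L\to\infty$, we find
$$|\xi|^2\leq C(1+M)\,\E\big[\one_F|\xi+e(\varphi)|^2\big].$$
Since $\C^0$ is positive definite, \eqref{main} follows.
\end{proof}

\subsection{Degenerate packings}

\begin{proof}[Proof of Theorem \ref{thm2}]
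Let $0<\iota<1$ be small, depending on $d$ and $\gamma$, and put $b:=d-1+\iota$.

\smallskip
{\bf STEP 1. Packings of a cube.}
Choose an oval $K$ with $[2^{-l_0},1-2^{-l_0}]^d\subset K\subset(0,1)^d$. Let $\mathcal W$ be the family of maximal closed dyadic cubes in $[0,1]^d\setminus K$. They cover this set, and their sides $\ell(Q)$ are less than $2^{-l_0}$. Those of side $2^{-l}$ lie within distance $2\sqrt d\,2^{-l}$ of $K$. By Steiner's formula, their number is at most $C_d2^{l(d-1)}$, where $C_d$ depends only on $d$. Hence, for $l_0$ large,
$$\sum_{Q\in\mathcal W}\ell(Q)^b\leq C_d\sum_{l>l_0}2^{-l\iota}\leq\frac12.$$
Place a homothetic copy of this configuration in each $Q\in\mathcal W$, and iterate. We obtain a tree of cubes $Q$, starting from $[0,1]^d$, with $\sum\ell(Q)^b\leq2$. Each contains a copy $K_Q$ of $K$. The copies are disjoint, and they fill the unit cube up to a null set, since $n$ generations leave a volume at most $2^{-n}$.

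For $k\geq0$, let $\mathcal P_k$ consist of the $K_Q$ with $\ell(Q)\geq2^{-k}$. Then
\begin{equation}\label{Pk}
\#\mathcal P_k\leq2\cdot2^{kb},\qquad\Big|[0,1]^d\setminus\bigcup\mathcal P_k\Big|\leq\sum_{\ell(Q)<2^{-k}}\ell(Q)^d\leq2\cdot2^{-k(1-\iota)}.
\end{equation}
Also $\sum_{\mathcal P_k}\ell(Q)^p\leq2$ for $p\geq d$.

\smallskip
{\bf STEP 2. A random laminate.}
Let $a\geq0$, and let $p_k=c\,2^{-k(1-\iota)}$, normalized so that $\sum_{k\geq0}p_k=1$. A \emph{layer of type $k$} is a slab orthogonal to $e_1$, of thickness $2^{ak}$, tiled by cubes of side $2^{ak}$, each carrying a scaled copy of $\mathcal P_k$. Stack layers along the $x_1$-axis by the stationary renewal process whose types are independent with law proportional to $p_k2^{-ak}$. Give each layer an independent uniform shift in the other directions.

The resulting packing is locally finite and stationary. It is ergodic, because the translations along $e_1$ form a suspension flow over a Bernoulli shift. Layers of type $k$ have volume fraction $p_k$. By \eqref{Pk}, for $d\leq p\leq q$,
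$$M_0\leq C\sum_k2^{k(d-2+2\iota-ad)},\qquad M_p\leq C\sum_k2^{k(a(p-d)-1+\iota)}.$$

For (i), take $a=(d-2+3\iota)/d$. Then $M_0<\infty$. Since $q-d=d/(d-2)$, also $M_{q-\gamma}<\infty$ for small $\iota$, and the intermediate moments are finite too. For (ii), take $a=1$. The diameters are bounded below, and $M_{d+1-\gamma}<\infty$ if $\iota<\gamma$. For (iii), take $a=0$. The diameters are bounded above. With $\gamma'=\frac1{d-1}-\gamma\in(0,1)$, subadditivity gives $\E N_1^{\gamma'}\leq C\sum_kp_k2^{kb\gamma'}$, which is finite for small $\iota$. A dilation normalizes the bounds on the diameters.

\smallskip
{\bf STEP 3. Degeneracy.}
Let $g(x_1)$ equal $1/(np_k)$ on the layers of type $k<n$, and $0$ on the others. Then $\E g=1$, so $(g-1)e_1\otimes e_1$ is a bounded, stationary, curl-free field of mean zero. It may be used in place of $\nabla\varphi$ in \eqref{cell}. By \eqref{Pk},
$$\big(\C^*(e_1\otimes e_1),e_1\otimes e_1\big)\leq C\,\E[\one_Fg^2]\leq\frac C{n^2}\sum_{k<n}\frac{2^{-k(1-\iota)}}{p_k}=\frac C{cn}.$$
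Let $n\to\infty$. As $\C^*\geq0$, the theorem follows.
\end{proof}

\begin{remark}\label{rem_balls}
By Vitali's covering theorem, the second bound in \eqref{Pk} can be achieved with finitely many disjoint balls. Steps 2 and 3 with $a=0$ then give a stationary ergodic packing of balls with bounded radii and degenerate $\C^*$.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{sec7}

Once $\C^*$ is known to be positive definite, the limit can be taken by the method of Zhikov \cite{z93,zp}, which uses only the connectedness of $F$. We give the argument for the Lam\'e system.

The open set $F$ is nonempty, so $\varrho>0$. It is also connected. Indeed, the contact points of the voids form a discrete set, and two points of $F$ can be joined by a polygonal path that misses them. Since $\dim S_i\geq2$, each passage through a void $K_i$ can be replaced by a path on $S_i$ avoiding the contact points, and this path can be pushed slightly into $F$.

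\begin{proof}[Proof of Theorem \ref{thm3}]
For a stationary field $g$ write $g^\eta(x):=g(x/\eta)$.

\smallskip
{\bf STEP 1. A density statement.}
Let $\mathcal H$ be the Hilbert space of stationary square integrable vector fields that vanish outside $F$. Let $\mathcal D\subset\mathcal H$ be spanned by the fields $\one_Fc$, $c\in\R^d$, and $\nabla\cdot G$, where $G$ is a smooth stationary symmetric matrix field such that $G$ and $\nabla G$ are bounded and vanish outside $F$. We claim that $\mathcal D$ is dense in $\mathcal H$.

Let $h\in\mathcal H$ be orthogonal to $\mathcal D$. Take a ball $B$, a symmetric matrix field $P\in C_c^\infty(B)$, and a bounded stationary scalar field $\vartheta$ such that $\vartheta(z)=0$ unless $z+\overline B\subset F$. Then $G(x)=\int P(x-z)\vartheta(z)\,dz$ is admissible, and stationarity gives
$$\E\Big[\vartheta(0)\int_Bh\cdot(\nabla\cdot P)\Big]=0.$$
Hence $e(h)=0$ in $F$ almost surely. As $F$ is connected, $h=\one_F(c+Wx)$ with $W$ skew. By the ergodic theorem, $F$ has positive density and the means of $|h|^2$ over large balls are bounded. So $W=0$. Then $c$ is invariant, hence deterministic, and orthogonality to $\one_Fc$ gives $c=0$.

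\smallskip
{\bf STEP 2. Weak limits.}
Let $\xi_k$ be an orthonormal basis of the symmetric matrices, and let $\varphi_k^n$ be minimizing sequences in \eqref{cell} for $\xi=\xi_k$. The fields $\one_F\C^0(\xi_k+e(\varphi_k^n))$ converge in $L^2$ to stationary fields $\sigma_k$ that vanish outside $F$. By the Euler--Lagrange equation,
\begin{equation}\label{flux}
\nabla\cdot\sigma_k=0\ \text{ in }\R^d,\qquad\E\sigma_k=\C^*\xi_k,\qquad\E\big((\C^0)^{-1}\sigma_k,\sigma_l\big)=(\C^*\xi_k,\xi_l).
\end{equation}
Fix a realization for which the ergodic theorem holds for the countably many fields used below.

Since $I_\eta[u_\eta]\leq0$, the norms of $u_\eta$ in $V_\eta$ are bounded. Extend $u_\eta$ by zero, and pass to a sequence along which $u_\eta\rightharpoonup\varrho v$ in $L^2(\R^d)$. If $g$ is a column of some $\sigma_k$ and $\phi\in C_c^\infty(\R^d)$, then
\begin{equation}\label{weak}
\int\phi\,g^\eta\cdot u_\eta\longrightarrow\int\phi\,(\E g)\cdot v.
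\end{equation}
By Step 1 and the ergodic theorem, it suffices to check \eqref{weak} for $g\in\mathcal D$. For $g=\one_Fc$ it is the definition of $v$. For $g=\nabla\cdot G$ we have $\E g=0$ and $g^\eta=\eta\nabla\cdot(G^\eta)$. An integration by parts, valid on $V_\eta$ by density, shows that the left side is $O(\eta)$.

\smallskip
{\bf STEP 3. Lower bound.}
Let $P=\sum_kP_k\xi_k$ with $P_k\in C_c^\infty(\R^d)$, and put $\sigma_P:=\sum_kP_k\sigma_k^\eta$. In $\Omega_\eta$,
$$\big(\C^0e(u_\eta),e(u_\eta)\big)\geq2\big(\sigma_P,e(u_\eta)\big)-\big((\C^0)^{-1}\sigma_P,\sigma_P\big).$$
By \eqref{flux}, $\int_{\Omega_\eta}(\sigma_P,e(u_\eta))=-\sum_k\int u_\eta\cdot\sigma_k^\eta\nabla P_k$. So \eqref{weak} and \eqref{flux} give
$$\liminf\int_{\Omega_\eta}\big(\C^0e(u_\eta),e(u_\eta)\big)\geq-2\int v\cdot\big(\nabla\cdot(\C^*P)\big)-\int(\C^*P,P).$$
By Theorem \ref{thm1}, $\C^*$ is positive definite. Taking the supremum over $P$, we find that $e(v)\in L^2(\R^d)$ and that the left side is at least $\int(\C^*e(v),e(v))$. By Korn's inequality $v\in H^1(\R^d)$. It vanishes outside $\Omega$, so $v\in H_0^1(\Omega)$.

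Define $I[v]:=\int_\Omega(\C^*e(v),e(v))+\varrho|v|^2-2\varrho f\cdot v$. Expanding $|u_\eta-v|^2$, we conclude that
\begin{equation}\label{liminf}
I[v]+\limsup\|u_\eta-v\|_{L^2(\Omega_\eta)}^2\leq\limsup I_\eta[u_\eta].
\end{equation}

\smallskip
{\bf STEP 4. Upper bound.}
For $v_0\in C_c^\infty(\Omega;\R^d)$, test $I_\eta$ with
$$v_0(x)+\eta\sum_k\big(e(v_0)(x),\xi_k\big)\,\varphi_k^n(x/\eta).$$
Letting $\eta\to0$ and then $n\to\infty$, we obtain $\limsup I_\eta[u_\eta]\leq I[v_0]$ from \eqref{flux}. So the right side of \eqref{liminf} is at most $\min_{H_0^1}I=I[u]$. Therefore $v=u$ and $\|u_\eta-u\|_{L^2(\Omega_\eta)}\to0$. The limit does not depend on the sequence, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adm} G. Acosta, R. G. Dur\'an and M. A. Muschietti, \emph{Solutions of the divergence operator on John domains}, Adv. Math. \textbf{206} (2006), 373--401.

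\bibitem{bll} J. G. Bao, H. G. Li and Y. Y. Li, \emph{Gradient estimates for solutions of the Lam\'e system with partially infinite coefficients in dimensions greater than two}, Adv. Math. \textbf{305} (2017), 298--338.

\bibitem{bdg} E. Bonhomme, M. Duerinckx and A. Gloria, \emph{Homogenization of the stochastic double-porosity model}, arXiv:2502.02847.

\bibitem{csp} D. Cioranescu and J. Saint Jean Paulin, \emph{Homogenization in open sets with holes}, J. Math. Anal. Appl. \textbf{71} (1979), 590--607.

\bibitem{drs} L. Diening, M. R\r{u}\v{z}i\v{c}ka and K. Schumacher, \emph{A decomposition technique for John domains}, Ann. Acad. Sci. Fenn. Math. \textbf{35} (2010), 87--114.

\bibitem{dg} M. Duerinckx and A. Gloria, \emph{Continuum percolation in stochastic homogenization and the effective viscosity problem}, arXiv:2108.09654.

\bibitem{dm} R. G. Dur\'an and M. A. Muschietti, \emph{The Korn inequality for Jones domains}, Electron. J. Differential Equations (2004), No. 127.

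\bibitem{gg} D. G\'erard-Varet and A. Girodroux-Lavigne, \emph{Homogenization of stiff inclusions through network approximation}, Netw. Heterog. Media \textbf{17} (2022), 163--202.

\bibitem{ghv} A. Giunti, R. H\"ofer and J. J. L. Vel\'azquez, \emph{Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes}, arXiv:1803.10214.

\bibitem{gk} N. Guillen and I. Kim, \emph{Quasistatic droplets in randomly perforated domains}, Arch. Ration. Mech. Anal. \textbf{215} (2015), 211--281.

\bibitem{h} M. Heida, \emph{Stochastic homogenization on perforated domains I -- Extension operators}, arXiv:2105.10945.

\bibitem{hjv} M. Heida, B. Jahnel and A. D. Vu, \emph{Stochastic homogenization on irregularly perforated domains}, arXiv:2110.03256.

\bibitem{jko} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, Berlin, 1994.

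\bibitem{k} J. B. Keller, \emph{Conductivity of a medium containing a dense array of perfectly conducting spheres or cylinders or nonconducting cylinders}, J. Appl. Phys. \textbf{34} (1963), 991--993.

\bibitem{lz} H. G. Li and J. Zhang, \emph{Gradient concentration in elasticity with nearly touching cavities or inclusions of finite stiffness}, arXiv:2611.38661.

\bibitem{n} L. Nirenberg, \emph{The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math. \textbf{6} (1953), 337--394.

\bibitem{osy} O. A. Oleinik, A. S. Shamaev and G. A. Yosifian, \emph{Mathematical Problems in Elasticity and Homogenization}, North-Holland, Amsterdam, 1992.

\bibitem{s} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{v} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, Oxford, 1962.

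\bibitem{z86} V. V. Zhikov, \emph{Averaging of functionals of the calculus of variations and elasticity theory}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{50} (1986), 675--710.

\bibitem{z90} V. V. Zhikov, \emph{Problems of extension of functions related to the theory of homogenization}, Differ. Uravn. \textbf{26} (1990), no. 1.

\bibitem{z93} V. V. Zhikov, \emph{Averaging in perforated random domains of general type}, Math. Notes \textbf{53} (1993), 30--42.

\bibitem{zp} V. V. Zhikov and A. L. Piatnitski, \emph{Homogenization of random singular structures and random measures}, Izv. Math. \textbf{70} (2006), 19--67.

\end{thebibliography}

\end{document}
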